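# Dressed Charges, Exact Exchange Phases, and Spin and Statistics in Maxwell-Chern-Simons Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ nonrelativistic electrons with smooth charge distributions, coupled to the quantized Maxwell-Chern-Simons field in a representation where Gauss's law is an operator identity. The photon interaction is retained in full, and all microscopic parameters are held fixed. We prove that the long-wavelength dynamics and the low-lying spectrum are those of $N$ ideal anyons. The proof covers arbitrary coupling when the electrons are sufficiently heavy, and arbitrary electron mass when the coupling is sufficiently weak. Photons renormalize the mass, but the exchange phase is exactly $-e^{ie^2/2m}$. The same dressed particles have spin exactly $\frac12+e^2/4\pi m$. The electron operators anticommute, yet the rotational phase is fixed and equals the exchange phase.

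## I. Introduction

In this paper we determine the statistics and spin of the fully dressed charges of Maxwell-Chern-Simons (MCS) theory with nonrelativistic matter. Haller and Lim-Lombridas [1] constructed charged states that obey Gauss's law. These interact through a screened Coulomb potential, a Hopf-like term, and a vertex with the massive photon of Ref. [2]. They found that the charged operators still anticommute, and concluded that the rotational phase is arbitrary and unrelated to statistics. Their analysis stops at the Hamiltonian. We solve its low-energy problem. In a weak trap $\varepsilon^2V(\varepsilon x)$, we will show that the $n$-th level is

$$NE_*+\varepsilon^2E_n(h)+o(\varepsilon^2).$$

Here $E_*$ is the energy of one dressed electron at rest, and $h$ is the ideal anyon Hamiltonian with a renormalized mass and the unrenormalized parameter $\alpha=e^2/2\pi m$.

This value of $\alpha$, and the induced spin $\alpha/2$, have long been expected on physical grounds [3–6]. There is also a perturbative nonrenormalization theorem for $m$ [7], and an axiomatic spin-statistics theorem for relativistic anyons [8]. Existing microscopic derivations of anyons use an infinite-gap adiabatic limit [9] or evaluate trial states [10], while recent rigorous many-body work starts from an anyon Hamiltonian [11]. Effective dynamics with a renormalized mass is known for one particle coupled to a field [12,13]. In the $N$-particle Nelson model of Ref. [14], mass renormalization does not appear at leading order.

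To our knowledge, ours is the first proof that ideal anyons emerge from a quantized gauge field at fixed mass, coupling and photon gap. It includes recoil and all multiphoton processes, and it shows that there are no other low-lying states. Our matter is nonrelativistic and has a form factor, so we make no claim about the relativistic spinor field of Ref. [1].

## II. Dynamical Setting

We take the gauge field Lagrangian of Ref. [1], with $m>0$. The electrons have mass $M$, charge $e\neq0$, bare spin $\frac12$, and positions $X=(x_1,\dots,x_N)$. Their charge density is $j_0(y)=e\sum_j\rho(y-x_j)$, where $\rho\ge0$ is a radial Schwartz function with unit integral. We write $v^\perp=(-v_2,v_1)$, $v\wedge v'=v^\perp\cdot v'$, $x_{ij}=x_i-x_j$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\mu=1/2M$.

States are antisymmetric functions of $X$ with values in the photon Fock space $\mathcal F$. The photon energy and momentum operators are $H_f$ and $P_f$, and $\omega=(k^2+m^2)^{1/2}$. The free potential is

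$$\mathcal A(x)=\int\frac{d^2k}{2\pi}\left[\xi(k)e^{ik\cdot x}a(k)+\text{h.c.}\right],$$

$$\xi(k)=\frac{e^{i\theta_k}}{\sqrt{2\omega}}\left[\frac m\omega\hat k+i\hat k^\perp\right]=\frac1{\sqrt{2\omega}}\left[(1,i)-\frac{(k_1+ik_2)\,k}{\omega(\omega+m)}\right].\tag{1}$$

The phase $e^{i\theta_k}$ makes $\xi$ smooth at $k=0$. The fields $\mathcal E=-i[H_f,\mathcal A]$ and $\mathcal B=\nabla\wedge\mathcal A$ obey, mode by mode,

$$\nabla\cdot\mathcal E=m\mathcal B,\qquad m\mathcal E-\nabla\mathcal B+(m^2-\Delta)\mathcal A^\perp=0.\tag{2}$$

Let $G(x)=K_0(m|x|)/2\pi$. From $2\omega\,\xi_l\bar\xi_n=\delta_{ln}-k_lk_n/\omega^2-i(m/\omega)\epsilon_{ln}$ we obtain

$$[\mathcal A_l(x),\mathcal A_n(0)]=-im\epsilon_{ln}G(x),\qquad[\mathcal A_l(x),\mathcal E_n(0)]=-i\left(\delta_{ln}\delta(x)+\partial_l\partial_nG(x)\right),$$

and $[\mathcal E_l(x),\mathcal E_n(0)]=-im\epsilon_{ln}\delta(x)$.

The functions $\varphi=eG*\rho$ and $W=e\rho*\varphi$ are positive, radial and Schwartz. Define

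$$\mathbf b(x)=-m\frac{x^\perp}{x^2}\int_0^{|x|}W(r)\,r\,dr,\qquad m\int_0^\infty W(r)\,r\,dr=\frac{e^2}{2\pi m}=\alpha.\tag{3}$$

Then $\nabla\wedge\mathbf b=-mW$ and $|\mathbf b(x)|\le\alpha/|x|$. At large $|x|$, the difference between $\mathbf b$ and $-\alpha x^\perp/x^2$ decreases rapidly, with all its derivatives.

Put $\varphi_X(y)=\sum_j\varphi(y-x_j)$, $\Phi=e\rho*\mathcal A$ and $\beta=\nabla\wedge\Phi$. As in Ref. [1], each charge carries its own static fields:

$$E=\mathcal E-\nabla\varphi_X,\qquad B=\mathcal B-m\varphi_X,$$

$$\pi_j=D_j-\Phi(x_j),\qquad D_j=p_j-\sum_{i\ne j}\mathbf b(x_{ji}).\tag{4}$$

Gauss's law, $\nabla\cdot E-mB=j_0$, holds identically. The kinetic momenta obey the local algebra of minimal coupling,

$$[\pi_{il},\pi_{jn}]=ie\,\delta_{ij}\epsilon_{ln}(\rho*B)(x_j),\qquad[\pi_{jl},E_n(y)]=ie\,\delta_{ln}\rho(y-x_j).$$

In the first relation, $[\Phi_l(x_i),\Phi_n(x_j)]=-im\epsilon_{ln}W(x_{ij})$ cancels the curl of $\mathbf b$ when $i\ne j$, and supplies the self-field when $i=j$. In the second, the term $\partial_l\partial_nG$ cancels the commutator of $p_j$ with $\nabla\varphi_X$.

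The energy is

$$\mu\sum_j\left[\pi_j^2-\lambda e(\rho*B)(x_j)\right]+\tfrac12\int:\!E^2+B^2\!:.$$

Here $\lambda$ is any fixed real Pauli coefficient; a Dirac electron has $|\lambda|=1$. Terms of the field energy that are linear in photon operators vanish by Eq. (2). Dropping a constant proportional to $N$, we are left with

$$H_N=\mu\sum_j\left[\pi_j^2-\lambda\beta(x_j)\right]+\kappa\mathcal W+H_f,\tag{5}$$

where $\mathcal W=\sum_{i<j}W(x_{ij})$ and $\kappa=1+2\lambda m\mu$. The terms containing $\mathcal W$, $\mathbf b$ and $\Phi$ are the counterparts of $H_{\rm a}$, $H_{\rm b}$ and $H_{j\gamma}$ in Ref. [1]. Since $\mathbf b$ is bounded and $m>0$, Eq. (5) defines a closed semibounded form on the form domain of $\sum_jp_j^2+H_f$.

We fix $N$, $m$, $\rho$ and $\lambda$, and work in either of two regimes.

- **(A)** The charge $e$ is arbitrary, and $\zeta=\mu^{1/2}$ is small.
- **(B)** The mass $M$ is arbitrary, and $\zeta=|e|$ is small.

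In Sections III and IV, constants $C$ are independent of $\zeta$. In both regimes $\mu\le C$, $|e|\le C$ and $\mu^{1/2}|e|\le C\zeta$. We never take the limit $\zeta\to0$.

## III. Dressing the Charges

For a Fock vector $\psi$ with symmetric kernels $\psi_n(k_1,\dots,k_n)$, let $\bar\psi$ be its part orthogonal to the vacuum $|0\rangle$. Put $\omega_n=\sum_{i\le n}\omega(k_i)$. For $t=0,\dots,6$, define

$$|\psi|_t^2=\sum_nN^n\|(1+\omega_n)^t\psi_n\|^2,\qquad\|\psi\|_t^2=\sum_nN^n\sum_{|\gamma|\le3}\|(1+\omega_n)^t\partial_{k_1}^\gamma\psi_n\|^2.$$

Here $k_1$ is the momentum of the first photon, and no derivatives occur for $n=0$.

Let $\hat n$ be the photon number and $F$ a Schwartz function. The operators $a(F)(\hat n+1)^{-1/2}$ and $a^\dagger(F)(\hat n+1)^{-1/2}$ are bounded in both norms by a Schwartz seminorm of $F$. This follows from the Cauchy-Schwarz inequality, the symmetry of the kernels, and $1+\omega_n\le(1+\omega_{n-1})(1+\omega(k_n))$. Consequently $H_f$, $\beta(x)$ at $x=0$, and

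$$\Pi=-P_f-\Phi(0)$$

are bounded from index $t+1$ to index $t$ in both norms.

**One charge carries a localized photon cloud.** In the co-moving frame [15], $H_1$ at total momentum $P$ is $\mu(P+\Pi)^2-\mu\lambda\beta(0)+H_f$. At $P=0$ we write it as $L=L_0+L'$, with

$$L_0=\mu P_f^2+H_f,\qquad L'=\mu\left(2\Phi\cdot P_f+[P_{f,l},\Phi_l]+\Phi^2-\lambda\beta\right),$$

all fields being taken at the origin.

Let $|z|=m/2$ or $z<-m/2$. On $n\ge1$ photons, $L_0$ multiplies by a function $\ell_n$ with $|\ell_n-z|\ge\ell_n/2\ge nm/2$. The $k_1$-derivatives of $\ell_n$ of orders one to three are at most $C\ell_n^{1/2}$. Thus $(\hat n+1)(L_0-z)^{-1}$ and $(\hat n+1)^{1/2}\mu^{1/2}P_f(L_0-z)^{-1}$ are bounded. Since $\mu^{1/2}|e|\le C\zeta$,

$$\|L'(L_0-z)^{-1}\|\le C\zeta,$$

both on $\mathcal F$ and in every norm $\|\cdot\|_t$. For small $\zeta$, the Neumann series for $(L-z)^{-1}$ converges in all these spaces.

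The Riesz projection for the circle $|z|=m/2$ therefore has rank one, and it differs from the vacuum projection by $O(\zeta)$. So $L$ has a simple, isolated ground state $\Omega$, with

$$L\Omega=E_*\Omega,\qquad\langle0|\Omega\rangle=1,\qquad\|\bar\Omega\|_6+|E_*|\le C\zeta.\tag{6}$$

The reduced resolvent $\mathcal R=\frac1{2\pi i}\oint(z-E_*)^{-1}(L-z)^{-1}dz$ is bounded in the same norms.

Rotations of the photon field are generated by $J_\gamma=d\Gamma(1-i\partial_{\theta_k})$. They commute with $L$, fix $|0\rangle$, and rotate $\Pi$ as a vector. Hence $\Omega$ is rotation invariant, and

$$\langle\Omega,\Pi\Omega\rangle=0.\tag{7}$$

The vectors $\Omega_l=-2\mu\mathcal R\Pi_l\Omega$ therefore satisfy

$$(L-E_*)\Omega_l=-2\mu\Pi_l\Omega,\qquad\|\Omega_l\|_5\le C.\tag{8}$$

Put $Z=\|\Omega\|^2$ and $S_{nl}=\langle\Pi_n\Omega,\mathcal R\Pi_l\Omega\rangle/Z$. Invariance under a quarter turn gives $S_{11}=S_{22}$ and $S_{12}=-S_{21}$. The renormalized mass is defined by

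$$\frac1{2M_*}=\mu\,(1-4\mu S_{11}).\tag{9}$$

It is finite and positive, because $0\le\mu S_{11}\le C\zeta^2$.

**Distant clouds are independent.** To combine clouds we use the identification map of scattering theory [16]. Let $\tau_X(f_1,\dots,f_N)=\sum_je^{-ik\cdot x_j}f_j$. For $\boldsymbol\psi=\psi_1\otimes\dots\otimes\psi_N$, set

$$[\boldsymbol\psi]=\Gamma(\tau_X)\boldsymbol\psi.$$

In words, we write each $\psi_j$ as a series of creation operators, translate it to $x_j$, and apply the product to $|0\rangle$. Since $\|\tau_X\|^2=N$, we have $\|[\boldsymbol\psi]\|\le\prod_j|\psi_j|_0$.

A superscript $(j)$ will denote action on the $j$-th factor. We use the notation

$$K=H_N-NE_*,\qquad\pi_j^0=p_j-\Phi(x_j),\qquad w(X)=\sum_{i<j}\langle x_{ij}\rangle^{-3}.$$

Let $K^0$ be $K$ with $\mathbf b$ and $\mathcal W$ set to zero. Suppose that all factors of $\boldsymbol\psi$ and $\boldsymbol\psi'$ have $\|\cdot\|_3\le C$, and put $d=\max_j\|\bar\psi_j\|_3$. Then, uniformly in $X$,

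$$\pi_j^0[\boldsymbol\psi]=[\Pi^{(j)}\boldsymbol\psi]+O(dw),\tag{10}$$

$$K^0[\boldsymbol\psi]=\sum_j[(L-E_*)^{(j)}\boldsymbol\psi]+O(\mu dw),\tag{11}$$

$$\langle[\boldsymbol\psi],[\boldsymbol\psi']\rangle=\prod_j\langle\psi_j,\psi_j'\rangle+O(dw).\tag{12}$$

To prove these, let $\Phi^-$ be the annihilation part of $\Phi$. Integrating by parts three times in $k$ gives

$$|\Phi^-(x)\psi|_t\le C\langle x\rangle^{-3}\|\bar\psi\|_{t+1},\tag{13}$$

and the same holds for derivatives of $\Phi^-$.

A creation operator can be assigned to any one cloud, while $H_f$ and the annihilation operators act on each cloud in turn. Also $p_j[\boldsymbol\psi]=-[P_f^{(j)}\boldsymbol\psi]$. With $Y_j=\sum_{i\ne j}\Phi^-(x_{ji})^{(i)}$, we thus have exactly

$$\pi_j^0[\boldsymbol\psi]=[(\Pi^{(j)}-Y_j)\boldsymbol\psi],$$

$$K^0[\boldsymbol\psi]=\sum_j\left[\left\{(L-E_*)^{(j)}+\mu\left(Y_j^2-2\Pi^{(j)}\!\cdot Y_j+i\nabla_j\!\cdot Y_j-\lambda\nabla_j\!\wedge Y_j\right)\right\}\boldsymbol\psi\right].$$

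Equations (10) and (11) now follow from Eq. (13).

For Eq. (12), let $\Lambda_s=1-s+s\,\tau_X^\dagger\tau_X$, so that $0\le\Lambda_s\le N$ for $0\le s\le1$. The quantity $\langle\boldsymbol\psi,\Gamma(\Lambda_s)\boldsymbol\psi'\rangle$ is the product of overlaps at $s=0$, and is the left side of Eq. (12) at $s=1$. Its derivative with respect to $s$ is

$$\sum_{i\ne j}\int d^2k\,e^{ik\cdot x_{ij}}\left\langle a(k)^{(i)}\boldsymbol\psi,\ \Gamma(\Lambda_s)\,a(k)^{(j)}\boldsymbol\psi'\right\rangle.$$

The operator $\Gamma(\Lambda_s)$ does not depend on the integration variable, and it is controlled by the weights $N^n$. Three integrations by parts and the Cauchy-Schwarz inequality bound each term by $C\langle x_{ij}\rangle^{-3}\|\bar\psi_i\|_1$. This proves Eq. (12).

Finally, Leibniz' rule gives, for a scalar function $f(X)$,

$$K(f[\boldsymbol\psi])=\mu\sum_j\left\{(D_j^2f)[\boldsymbol\psi]+2D_jf\cdot\pi_j^0[\boldsymbol\psi]\right\}+f\,(K^0+\kappa\mathcal W)[\boldsymbol\psi].\tag{14}$$

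## IV. Stability and the Photon Gap

Let $\Omega_X=[\Omega\otimes\dots\otimes\Omega]$. Its vacuum component is 1. Every state of finite energy therefore has a unique decomposition

$$\Psi=u(X)\,\Omega_X+\eta,\qquad u=\langle0|\Psi\rangle\in H^1(\mathbb R^{2N}),\qquad\langle0|\eta\rangle=0.\tag{15}$$

Set $U=\kappa\mathcal W$ in regime (A), where we may assume $\frac12\le\kappa\le\frac32$. Set $U=0$ in regime (B). Define

$$q[u]=\mu\|Du\|^2+\langle u,Uu\rangle,\qquad\tilde q[\eta]=q[\eta]+\langle\eta,H_f\eta\rangle.$$

**The dressed charges do not bind, and extra photons cost a finite energy.** We claim that, for sufficiently small $\zeta$,

$$\langle\Psi,K\Psi\rangle\ge\tfrac14\left(q[u]+\tilde q[\eta]\right).\tag{16}$$

An arbitrarily weak attraction can bind in two dimensions, so we first need the Hardy-type bound

$$\mu\int w|u|^2\le C\,q[u].\tag{17}$$

In regime (A) this comes from the screened Coulomb repulsion. For a function $F$ on the plane and $\frac12<r_0<1<r$,

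$$|F(r,\theta)|^2\le2|F(r_0,\theta)|^2+2\ln(2r)\int_0^\infty|\partial_sF|^2s\,ds.$$

Averaging over $r_0$ and integrating gives

$$\int\langle x\rangle^{-3}|F|^2\le C\int|\nabla F|^2+C\int_{|x|<1}|F|^2.$$

Apply this to $|u|$ as a function of $x_{ij}$. The diamagnetic inequality $|\nabla|u||\le|Du|$ and the positivity of $W$ then yield Eq. (17).

In regime (B) it comes from antisymmetry, as in Ref. [17]. Only odd angular harmonics in $x_{ij}$ occur, so $\|u/|x_{ij}|\|\le C\|\nabla u\|$. Therefore $\|\nabla u\|\le\|Du\|+C\alpha\|\nabla u\|$, and Eq. (17) follows for small $e$.

Next define

$$R_X=(K^0+\kappa\mathcal W-U)\Omega_X,\qquad I_j=\mathrm{Re}\langle\Omega_X,\pi_j^0\Omega_X\rangle.$$

In regime (B) we have $\mathcal W\le C\zeta^2w$. Equations (6), (7) and (10)–(12) thus give, in both regimes,

$$\|\bar\Omega_X\|+\|p_j\Omega_X\|+\mu^{1/2}\|\pi_j^0\Omega_X\|\le C\zeta,\qquad\|R_X\|\le C\zeta\mu w,\qquad|I_j|\le C\zeta w.\tag{18}$$

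We now estimate the three parts of $\langle\Psi,K\Psi\rangle$. By density, we may take $u$ smooth and compactly supported.

For the dressed part, use Eq. (14) and integrate by parts. The terms containing $\nabla_j\|\Omega_X\|^2$ cancel, since $\mathrm{Im}\langle\Omega_X,\pi_j^0\Omega_X\rangle=-\frac12\nabla_j\|\Omega_X\|^2$. What remains is

$$\langle u\Omega_X,Ku\Omega_X\rangle=\int\Big\{\left(\mu|Du|^2+U|u|^2\right)\|\Omega_X\|^2+2\mu\sum_j\mathrm{Re}(u^*D_ju)\cdot I_j+|u|^2\,\mathrm{Re}\langle\Omega_X,R_X\rangle\Big\}.$$

Since $\|\Omega_X\|\ge1$ and $w$ is bounded, Eqs. (17) and (18) show that this is at least $(1-C\zeta)\,q[u]$.

For the photon part, $\eta$ has no vacuum component, so $\langle\eta,(\hat n+1)\eta\rangle\le C\langle\eta,H_f\eta\rangle$. We use $\|\pi_j\eta\|^2\ge\frac12\|D_j\eta\|^2-\|\Phi(x_j)\eta\|^2$. The contributions of $\mu\Phi^2$, $\mu\lambda\beta$, $NE_*$ and $\kappa\mathcal W-U$ are each at most $C\zeta\langle\eta,H_f\eta\rangle$ in size. Hence $\langle\eta,K\eta\rangle\ge\frac12\tilde q[\eta]$.

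For the mixed part, $\langle0|\eta\rangle=0$ lets us replace $\Omega_X$ by $\bar\Omega_X$ wherever it is multiplied only by a scalar. One integration by parts gives

$$\langle\eta,Ku\Omega_X\rangle=\mu\sum_j\left\{\langle D_j\eta,(D_ju)\bar\Omega_X\rangle+\langle\eta,D_ju\cdot(2\pi_j^0-p_j)\Omega_X\rangle\right\}+\langle\eta,Uu\bar\Omega_X\rangle+\langle\eta,uR_X\rangle.$$

By Eqs. (17) and (18), each term is at most $C\zeta\,q[u]^{1/2}\tilde q[\eta]^{1/2}$. Adding the three parts proves Eq. (16).

## V. Taking the Long-Wavelength Limit

We now fix $\zeta>0$ small enough for Sections III and IV. Constants may depend on it from here on.

Let $V\ge0$ be a continuous function on the plane; $V=0$ is allowed. Put

$$H_N^\varepsilon=H_N+\varepsilon^2\sum_jV(\varepsilon x_j),\qquad K_\varepsilon=\varepsilon^{-2}(H_N^\varepsilon-NE_*).$$

Let $\mathcal O$ be the set of configurations with no two positions equal. The ideal anyon Hamiltonian is

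$$h=\sum_j\left[\frac{\mathcal D_j^2}{2M_*}+V(y_j)\right],\qquad\mathcal D_j=p_j+\alpha\sum_{i\ne j}\frac{y_{ji}^\perp}{y_{ji}^2},\tag{19}$$

defined as the Friedrichs extension from antisymmetric functions in $C_c^\infty(\mathcal O)$. Its states are embedded in the field theory by the isometry

$$(\mathcal I_\varepsilon f)(X)=\varepsilon^Nf(\varepsilon X)\,\frac{\Omega_X}{\|\Omega_X\|}.$$

**Theorem.** *In regime (A) or (B), there is $\zeta_0>0$, independent of $V$, such that the following holds for each fixed $0<\zeta\le\zeta_0$. For every antisymmetric $f\in L^2(\mathbb R^{2N})$ and every $T<\infty$,*

$$\lim_{\varepsilon\to0}\ \sup_{|t|\le T}\left\|e^{-itK_\varepsilon}\mathcal I_\varepsilon f-\mathcal I_\varepsilon e^{-ith}f\right\|=0.\tag{20}$$

*If $V(y)\to\infty$ as $|y|\to\infty$, then also*

$$\lim_{\varepsilon\to0}\left\|(K_\varepsilon+1)^{-1}-\mathcal I_\varepsilon(h+1)^{-1}\mathcal I_\varepsilon^\dagger\right\|=0,\tag{21}$$

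*and, for each $n$, the eigenvalues counted with multiplicity obey*

$$E_n(H_N^\varepsilon)=NE_*+\varepsilon^2E_n(h)+o(\varepsilon^2).\tag{22}$$

The proof combines Eq. (16) with the method of oscillating test functions from homogenization theory [18]. Write $\mathcal G_\varepsilon=(K_\varepsilon+1)^{-1}$ and $\mathcal G=(h+1)^{-1}$.

Take any bounded sequence of states $F_\varepsilon$ such that $\mathcal I_\varepsilon^\dagger F_\varepsilon\rightharpoonup f$ weakly, and let $\Psi_\varepsilon=\mathcal G_\varepsilon F_\varepsilon$. Our first aim is to show that

$$\Psi_\varepsilon=\mathcal I_\varepsilon f_\varepsilon+O(\varepsilon),\qquad f_\varepsilon\rightharpoonup\mathcal Gf.\tag{23}$$

**Limit points have finite anyon energy.** Decompose $\Psi_\varepsilon$ as in Eq. (15), and put $v_\varepsilon(Y)=\varepsilon^{-N}u_\varepsilon(Y/\varepsilon)$. Since $\langle\Psi_\varepsilon,(K_\varepsilon+1)\Psi_\varepsilon\rangle\le C$, Eq. (16) gives

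$$\|\eta_\varepsilon\|\le C\varepsilon,\qquad\|v_\varepsilon\|^2+\|D^\varepsilon v_\varepsilon\|^2+\int\sum_jV(y_j)|v_\varepsilon|^2\le C.\tag{24}$$

Here $D^\varepsilon$ is $D$ with $\mathbf b(y)$ replaced by $\varepsilon^{-1}\mathbf b(y/\varepsilon)$. By Eq. (3), its coefficients converge to those of $\mathcal D$, with all derivatives, on compact subsets of $\mathcal O$.

Pass to a subsequence with $v_\varepsilon\rightharpoonup v$. Then $v$ has finite potential energy, and $\mathcal Dv$, taken as a distribution on $\mathcal O$, is in $L^2$.

Such a $v$ lies in the form domain of $h$. This equality of minimal and maximal domains is due to Lundholm and Solovej [19], and can be seen in three steps.

1. Since $|\nabla|v||\le|\mathcal Dv|$, the bounded functions $v\min(1,n/|v|)$ converge to $v$ in the form norm.
2. A bounded function can be cut off at infinity and then near each set $y_{ij}=0$. Logarithmic cutoffs in two dimensions have arbitrarily small Dirichlet integral, so the error tends to zero.
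3. The result has compact support in $\mathcal O$ and can be mollified.

Each step preserves antisymmetry.

The first part of Eq. (23) holds with $f_\varepsilon(Y)=\|\Omega_{Y/\varepsilon}\|\,v_\varepsilon(Y)$. The factor $\|\Omega_{Y/\varepsilon}\|$ is bounded, and tends to $Z^{N/2}$ on $\mathcal O$ by Eq. (12). Thus $f_\varepsilon\rightharpoonup Z^{N/2}v$.

**Limit points solve the anyon equation.** Take an antisymmetric $\chi\in C_c^\infty(\mathcal O)$, and put $\chi_\varepsilon(X)=\varepsilon^N\chi(\varepsilon X)$. Let $\boldsymbol\Omega^{jl}$ be $\Omega^{\otimes N}$ with its $j$-th factor replaced by $\Omega_l$. Our test state is

$$\Theta_\varepsilon=\chi_\varepsilon\Omega_X+\sum_{j,l}(D_{jl}\chi_\varepsilon)\,[\boldsymbol\Omega^{jl}].$$

It is antisymmetric. On its support, $w$ and $\mathcal W$ are $O(\varepsilon^3)$, and each $D$ acting on $\chi_\varepsilon$ supplies a factor $\varepsilon$.

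Apply Eqs. (14), (10) and (11). The terms with a single $D$ cancel by Eq. (8), leaving

$$K\Theta_\varepsilon=\mu\sum_j(D_j^2\chi_\varepsilon)\Omega_X+2\mu\sum_{i,n,j,l}(D_{in}D_{jl}\chi_\varepsilon)\,[\Pi_n^{(i)}\boldsymbol\Omega^{jl}]+O(\varepsilon^3).\tag{25}$$

In particular $K_\varepsilon\Theta_\varepsilon$ is bounded, so its overlap with $\eta_\varepsilon$ tends to zero. On the support of $\chi_\varepsilon$, Eqs. (7) and (12) give

$$\left\langle\Omega_X,[\Pi_n^{(i)}\boldsymbol\Omega^{jl}]\right\rangle=-2\mu Z^N\delta_{ij}S_{nl}+O(\varepsilon^3).$$

The limiting kinetic operator is therefore

$$\mu\sum_{j,n,l}\left(\delta_{nl}-4\mu S_{nl}\right)\mathcal D_{jn}\mathcal D_{jl}=\frac1{2M_*}\sum_j\mathcal D_j^2.$$

The antisymmetric part of $S$ drops out because the components of $\mathcal D_j$ commute on $\mathcal O$. This step explains why $\alpha$ is not renormalized: the clouds change the coefficient of the covariant derivatives, but not the derivatives themselves.

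Now let $\varepsilon\to0$ in $\langle(K_\varepsilon+1)\Theta_\varepsilon,\Psi_\varepsilon\rangle=\langle\Theta_\varepsilon,F_\varepsilon\rangle$. We obtain

$$Z^N\langle(h+1)\chi,v\rangle=Z^{N/2}\langle\chi,f\rangle.$$

The functions $\chi$ are a form core, and $v$ is in the form domain. Hence $Z^{N/2}v=\mathcal Gf$. The limit does not depend on the subsequence, which proves Eq. (23).

**The dynamics converges.** Apply Eq. (23) first to $F_\varepsilon=\mathcal I_\varepsilon f$, and then to $F_\varepsilon=\mathcal G_\varepsilon\mathcal I_\varepsilon f$. This gives $\mathcal I_\varepsilon^\dagger\mathcal G_\varepsilon^p\mathcal I_\varepsilon f\rightharpoonup\mathcal G^pf$ for $p=1,2$. Expanding the square of the norm then shows that $\|\mathcal G_\varepsilon\mathcal I_\varepsilon f-\mathcal I_\varepsilon\mathcal Gf\|\to0$.

By iteration and the Weierstrass theorem, $\|g(K_\varepsilon)\mathcal I_\varepsilon f-\mathcal I_\varepsilon g(h)f\|\to0$ for every $g\in C_0([0,\infty))$. The convergence is uniform on compact sets of such $g$.

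Vectors with $f=g(h)f$ for some compactly supported $g$ are dense. For these, apply the last result to $g$ and to the compact family $e^{-itx}g(x)$, $|t|\le T$. Equation (20) follows.

**The spectrum converges.** Suppose $V\to\infty$. By Eq. (24) and the diamagnetic inequality, $|v_\varepsilon|$ is bounded in $H^1(\mathbb R^{2N})$ with bounded potential energy. It is therefore relatively compact in $L^2$. In particular, its norm outside a suitable compact subset of $\mathcal O$ is uniformly small. On compact subsets of $\mathcal O$, $v_\varepsilon$ itself is bounded in $H^1$. By Rellich's theorem, the convergence in Eq. (23) is strong. The same argument shows that $\mathcal G$ is compact.

If Eq. (21) failed, there would be unit vectors $F_\varepsilon$ on which the difference stays away from zero. Along a subsequence, $\mathcal I_\varepsilon^\dagger F_\varepsilon\rightharpoonup f$. Then both $\mathcal G_\varepsilon F_\varepsilon$ and $\mathcal I_\varepsilon\mathcal G\mathcal I_\varepsilon^\dagger F_\varepsilon$ equal $\mathcal I_\varepsilon\mathcal Gf+o(1)$, a contradiction. Equation (22) follows from Eq. (21) by the min-max principle. ∎

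## VI. Rotations, Exchanges, and the Spin-Statistics Connection

**Anticommuting electrons have an observable fractional exchange phase.** Let $\theta_{ij}$ be the polar angle of $y_{ij}$. Multiplication by $\exp(i\alpha\sum_{i<j}\theta_{ij})$ turns $\mathcal D_j$ into $p_j$. The resulting free wave functions change, under a counterclockwise exchange that encloses no other particle, by the factor

$$-e^{i\pi\alpha}=-e^{ie^2/2m}.\tag{26}$$

For two particles and $V=\frac12M_*\nu^2y^2$, the levels of $h$ are [20]

$$\nu\left(2+n_{\rm cm}+2n+|\ell+\alpha|\right),\qquad n_{\rm cm},n\ge0,\quad\ell\ \text{odd}.$$

By Eq. (22), the full field theory has ground state energy $2E_*+\varepsilon^2\nu(3-\alpha)+o(\varepsilon^2)$ when $0<\alpha\le1$. At $\alpha=1$, which regime (A) includes, $h$ is unitarily equivalent to the ideal Bose Hamiltonian.

These are statements about the spectrum, so no unitary redefinition of the charged field can change them. The anticommutation rules found in Ref. [1] hold here too, but they account only for the minus sign in Eq. (26).

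**The rotational phase is fixed by the local fields.** The gauge-invariant angular momentum is

$$J=\frac N2+\sum_j\left[x_j\wedge\pi_j-e(\sigma*B)(x_j)\right]-\int d^2y:\!(y\cdot E)B\!:,\tag{27}$$

where $\sigma(r)=\int_r^\infty\rho(s)\,s\,ds$. The last term is the moment of the Poynting vector. The $\sigma$ term equals $-e\int\rho(y-x_j)(y-x_j)\wedge A(y)\,d^2y$, the usual correction for an extended charge. We evaluate $J$ as a quadratic form on smooth, rapidly decreasing states, extending the calculations of Refs. [3,6] to an arbitrary form factor.

The part quadratic in photon operators is $-m^{-1}\int:\!(y\cdot\mathcal E)\nabla\cdot\mathcal E\!:$. Its commutator with $\mathcal E(x)$ is $i(x\wedge\nabla)\mathcal E-i\mathcal E^\perp$, the same as that of $J_\gamma$. Both operators are normal ordered, so they are equal.

The part linear in photon operators is

$$-\int j_0\,y\wedge\mathcal A+\int\left[m\varphi_X\,y\cdot\mathcal E+(y\cdot\nabla\varphi_X)\mathcal B\right].$$

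Insert $j_0=(m^2-\Delta)\varphi_X$ and integrate by parts. The result is

$$\int\varphi_X\;y\cdot\left[m\mathcal E-\nabla\mathcal B+(m^2-\Delta)\mathcal A^\perp\right],$$

which vanishes by Eq. (2).

Apart from $N/2+\sum_jx_j\wedge p_j$, the remaining terms are

$$m\sum_{i<j}\int_0^{|x_{ij}|}W(r)\,r\,dr+\sum_{i,j}\Xi(x_{ij}),\qquad\Xi=m\left(e\sigma*\varphi+\varphi*\varphi\right).$$

In Fourier space, $\hat\sigma=-\hat\rho'/k$ and $\hat W=e^2\hat\rho^2/\omega^2$. Hence $\hat\Xi=-m\hat W'/2k$, which means $\Xi(r)=\frac m2\int_r^\infty W(s)\,s\,ds$. By Eq. (3), each pair contributes exactly $\alpha$, whatever its separation, and each single particle contributes $\alpha/2$. With $Q=Ne$,

$$J=\frac N2+\sum_jx_j\wedge p_j+J_\gamma+\frac{Q^2}{4\pi m}.\tag{28}$$

This operator commutes with $H_N$. Its last term is the value that appeared in Ref. [1] as one choice among many.

**Spin and statistics agree exactly.** Since $\Omega$ is rotation invariant, $\sum_jx_j\wedge p_j+J_\gamma$ annihilates $\Omega_X$. Also,

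$$\sum_jy_j\wedge\mathcal D_j=\sum_jy_j\wedge p_j+\tfrac12\alpha N(N-1).$$

Equation (28) therefore gives, for every $\varepsilon$ and on antisymmetric functions in $C_c^\infty(\mathcal O)$,

$$J\,\mathcal I_\varepsilon=\mathcal I_\varepsilon\Big(\sum_jy_j\wedge\mathcal D_j+Ns\Big),\qquad s=\frac12+\frac{e^2}{4\pi m}.\tag{29}$$

By the Theorem, $\mathcal D_j=M_*\,i[h,y_j]$ is the mechanical momentum of the $j$-th dressed particle. Equation (29) thus separates $J$ into orbital motion and a spin $s$ for each particle. Comparing with Eq. (26),

$$e^{2\pi is}=-e^{i\pi\alpha}.$$

Could one still add $cQ^2$ to $J$, as Ref. [1] allows? The new operator would generate the same rotations, but Eq. (29) would then assign each particle the spin $s+ce^2N$. That spin would depend on the number of other particles, however distant. Additivity of angular momentum for widely separated particles therefore forces $c=0$. A term linear in $Q$ only redefines the bare spin, which is an input in a nonrelativistic theory.

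The threshold $\zeta_0$ depends on $N$ and $\rho$, so we have not treated the thermodynamic limit or point charges. We have also left out pair creation, which shifts $m$ at one loop in the relativistic theory [7]. Within these limits, the photon cloud changes the electron's mass and leaves its exchange phase and spin at exactly the values in Eqs. (26) and (29).
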